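\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=22truemm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pole}{\operatorname{pole}}

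\begin{document}

\title[Separable unirationality for group schemes]{On separable unirationality for\\ finite connected group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite connected group scheme over an algebraically closed field of characteristic $p>0$. We prove that every unramified differential form on the classifying space $BG$ comes from the largest unipotent quotient of $G$. If this quotient is trivial and $G$ has height one, we prove that $BG$ is separably unirational. In particular, $BG$ is separably unirational for every finite connected simple group scheme, in every characteristic. In the opposite direction, we show that a general central extension of $\alpha_p^{2m}$ by $\mu_p^m$, with $p\ge5$ and $m\ge13$, can be recovered from the stable birational class of its classifying space.
\end{abstract}

\maketitle

\section{Introduction}

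Noether proposed to realize a finite group $G$ as a Galois group by proving that its classifying space $BG$ is rational. Saltman \cite{Sal} showed that $BG$ need not even be retract rational over an algebraically closed field. For finite \emph{connected} group schemes over an algebraically closed field $k$ of characteristic $p>0$, the problem was taken up by Otabe \cite{Ota}. He proved retract rationality for trigonalizable group schemes, for Frobenius kernels of special groups, and, when $p>3$, for the simple group schemes attached to the Witt algebras $W(m;\mathbf 1)$ and $W(1;n)$.

Erol and Valloni \cite{EV} have since found a counterexample. For $p\ge5$, they construct a central extension $G$ of $\alpha_p^3$ by $\mu_p^3$ such that $BG$ has a nonzero unramified $3$-form. Thus $BG$ is not even \emph{separably unirational}. This cannot happen for a smooth group, nor for a Frobenius kernel of one (cf.\ \cite[Remark 2.10]{Ota}). It leads to the following question, which comes before Noether's problem.

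\begin{ques}
For which finite connected group schemes $G$ is $BG$ separably unirational? When it is not, how much of $G$ does $BG$ remember?
\end{ques}

In Section \ref{sec:one}, we treat group schemes of height one. A quotient isomorphic to $\alpha_p$ turns out to be necessary for failure.

\begin{thm}(cf.\ Theorem \ref{thm:unirat}, Corollaries \ref{cor:simple} and \ref{cor:galois})\label{int:A}
Let $G$ be a finite $k$-group scheme of height one with no quotient isomorphic to $\alpha_p$, and put $d=\dim\Lie G$. Then $BG$ is separably unirational, and the field extension
\[
k(x_1,\dots,x_d)/k(x_1^p,\dots,x_d^p)
\]
carries the structure of a $G$-torsor. The same conclusions hold for every finite connected simple $k$-group scheme.
\end{thm}

The proof uses no classification. It therefore covers $p=2$ and $p=3$, where the simple Lie algebras have not been classified. The second conclusion solves the inverse Galois problem for these group schemes over a rational function field, in the strict sense that the torsor is a field. For a related problem over the affine line, where the torsors need not be reduced, see Otabe--Tonini--Zhang \cite{OTZ}.

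In Section \ref{sec:tensors}, we allow arbitrary height and locate the differential obstruction.

\begin{thm}(cf.\ Theorem \ref{thm:descent})\label{int:B}
Let $G$ be a finite connected $k$-group scheme and $G^u$ its largest unipotent quotient. Every unramified tensor on $BG$ is pulled back from $BG^u$. In particular, if $G$ has no quotient isomorphic to $\alpha_p$, then $BG$ has no nonzero unramified differential form of positive degree.
\end{thm}

In Section \ref{sec:central}, we turn to central extensions of $\alpha_p^n$ by $\mu_p^m$, whose study is proposed in \cite[Remark 4.7]{EV}. Here the classifying space can determine the group scheme.

\begin{thm}(cf.\ Theorem \ref{thm:recover} and Corollary \ref{cor:moduli})\label{int:C}
Suppose that $p\ge5$ and $m\ge13$. Let $G$ be a general central extension of $\alpha_p^{2m}$ by $\mu_p^m$, and let $G'$ be any finite $k$-group scheme.
\begin{enumerate}
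\item If $BG'$ is stably birational to $BG$, then $|G'|\ge|G|$, and equality implies $G'\simeq G$.
\item Suppose that $G'$ has no nontrivial character. Then there is a separable dominant rational map $BG'\times\A^l\dashrightarrow BG$ for some $l$ if and only if $G$ is a quotient of $G'$.
\end{enumerate}
\end{thm}

Consequently, for $N=3m$, the stable birational classes of classifying spaces of connected group schemes of order $p^N$ depend on at least $\frac2{27}N^3-\frac59N^2$ parameters. The leading term is the exponent in Higman's count of groups of order $p^N$ \cite{Hig}.

Two problems are not settled here. We do not prove that $BG$ is retract rational for all simple $G$, and we do not know whether the first conclusion of Theorem \ref{int:A} extends to greater height.

The proof of Theorem \ref{int:A} moves a torsor repeatedly along a generic torus of its twisted Lie algebra. It is modelled on the classical proof that a smooth group generated by tori is unirational (cf.\ \cite[\S18]{Bor}). The variation of tori in restricted Lie algebras goes back to Winter \cite{Win}. Differential forms in characteristic $p$ were introduced into rationality problems by Koll\'ar \cite{Kol}; for the use of general tensors, see \cite[\S3.1]{FL}. The pole estimate in Section \ref{sec:poles} extends the argument of \cite[\S3]{EV} to arbitrary systems of alternating forms.

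Throughout, $k$ is algebraically closed of characteristic $p>0$, differentials are taken over $k$, and $G_{(1)}$ denotes the first Frobenius kernel of $G$.

\section{Group schemes of height one}\label{sec:one}

\subsection{Preliminaries}

In this subsection, we fix our models of classifying spaces and construct a normal series.

Let $G$ be an affine $k$-group scheme of finite type, embedded in a product $H$ of general linear groups. The smooth variety $H/G$ is a model of $BG$, and its stable birational class depends only on $G$ (cf.\ \cite[\S4.1]{Mer}). We write $e$ for its base point. A variety is \emph{separably unirational} if it receives a separable dominant rational map from an affine space. This is a stable birational property. We will use the following case of \cite[Proposition 2.8]{Ota}.

\begin{prop}\label{prop:special}
If $G'\subset G$ is normal and $G/G'$ is a torus, then $BG'$ and $BG$ are stably birational.
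\end{prop}

Recall that $G\mapsto\Lie G$ is an equivalence between finite group schemes of height at most one and finite dimensional restricted Lie algebras \cite[II, \S7]{DG}. An element $h$ is \emph{toral} if $h^{[p]}=h$. Nonzero toral elements correspond to embeddings of $\mu_p$.

\begin{lem}\label{lem:toral}
Let $G$ be a finite connected $k$-group scheme, and let $\fg^t$ be the span of the toral elements of $\fg=\Lie G$.
\begin{enumerate}
\item $\fg^t$ is the Lie algebra of a normal subgroup scheme $G^t\subset G$ of height at most one.
\item If $G$ has height one, then $G/G^t$ is unipotent.
\item If $G^t=1$, then $G$ is unipotent.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $G$ in $\GL_n$, and let $q\ge n$ be a power of $p$. For $x\in\fg$, the matrix $x^q$ is diagonalizable. It generates an abelian restricted subalgebra with bijective $p$-map, and such an algebra has a basis of toral elements (cf.\ \cite[Chapter 2, \S3]{SF}). Hence $x^q\in\fg^t$. Since the affine space $\fg$ is reduced, we get $x^q\in\fg^t\otimes A$ for every $k$-algebra $A$ and every $x\in\fg\otimes A$.

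If $h$ is toral and $g\in G(A)$, then $\Ad(g)h=(\Ad(g)h)^q$ lies in $\fg^t\otimes A$. So $\fg^t$ is a $G$-submodule, and in particular an ideal. It is closed under the $p$-map by Jacobson's formula. This proves (1).

The $p$-map of $\fg/\fg^t$ is nilpotent, which gives (2). If $G^t=1$, then $G_{(1)}$ is unipotent, and the Lie algebra of $G/G_{(1)}\subset G^{(p)}$ has no nonzero toral element. So (3) follows by induction on the order.
\end{proof}

\begin{definition}\label{def:series}
Define normal subgroup schemes $N_i\subset G$ by $N_0=1$ and $N_{i+1}/N_i=(G/N_i)^t$. Choose $r$ with $N_r=N_{r+1}$, and put $G^u=G/N_r$.
\end{definition}

By Lemma \ref{lem:toral}(3), $G^u$ is unipotent. A homomorphism to a unipotent group scheme kills each $N_i$ in turn, so $G^u$ is the largest unipotent quotient. It is trivial if and only if $G$ has no quotient isomorphic to $\alpha_p$.

\subsection{The Maurer--Cartan form}\label{sec:MC}

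In this subsection, we describe the tangent directions of $H/G$ which do not come from $\Lie H$.

\begin{lem}\label{lem:tangent}
Let $D$ be a smooth connected affine group over a field $K\supset k$, and $M\subset D$ a subgroup scheme of height at most one. Let $\pi\colon D/M\to D^{(p)}$ be induced by the Frobenius morphism. Then the kernel of $d\pi_e$ is the image of $\Lie D$, and the image of $d\pi_e$ is $(\Lie M)^{(p)}$.
\end{lem}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $\mathfrak m$ be the maximal ideal of $\sO_{D/M,e}$. It generates the ideal of $M$ in $\sO_{D,1}$. So there is a regular system of parameters $y_1,\dots,y_c,z_1,\dots,z_d$ of $\sO_{D,1}$ such that $y_i\in\mathfrak m$ and $\Lie M$ is the common kernel of the $dy_i$.

The elements $y_i$ and $z_j^p$ lie in $\mathfrak m$, and they generate an ideal of colength $p^d=|M|$ in $\sO_{D,1}$. By faithful flatness they generate $\mathfrak m$, so they form a regular system of parameters on $D/M$. The parameters of $D^{(p)}$ pull back to $y_i^p$ and $z_j^p$. Both assertions follow.
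\end{proof}

Now let $G\subset H=\GL_n$ have height one, and put $X=H/G$ and $\fh=\Lie H$. For a matrix $y$, let $y^{(p)}$ be obtained by raising its entries to the $p$-th power. The map $\pi\colon X\to\GL_n$ satisfies $\pi(hx)=h^{(p)}\pi(x)$. Hence the form $\theta=\pi^{-1}d\pi$ is invariant under $H(k)$, and Lemma \ref{lem:tangent} gives an exact sequence
\begin{equation}\label{eq:MC}
\fh\otimes\sO_X\longrightarrow T_X\xrightarrow{~\theta~}\fg^{(p)}\otimes\sO_X\longrightarrow0.
\end{equation}

For $x\in X(K)$, let $G_x\subset H_K$ be the stabilizer and $\fg_x$ its Lie algebra. Put
\[
\sigma_x(y)=\pi(x)^{-1}y^{(p)}\pi(x)\qquad(y\in\fg_x).
\]
Over $\overline K$ we can write $x=he$. Then $\fg_x=h\fg h^{-1}$ and $\sigma_x(y)=(h^{-1}yh)^{(p)}$. Thus $\sigma_x$ takes values in $\fg^{(p)}\otimes K$, and every toral element of $\fg^{(p)}$ is the image of a toral element of $\fg_x\otimes\overline K$.

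\subsection{Separable unirationality}

Our aim in this subsection is the following theorem.

\begin{thm}\label{thm:unirat}
Let $G$ be a finite $k$-group scheme of height one. Suppose that $C\subset G$ is a subgroup scheme such that $\fg=\Lie C+\fg^t$ and $BC$ is separably unirational. Then $BG$ is separably unirational. In particular, this holds if $G$ has no quotient isomorphic to $\alpha_p$.
\end{thm}

By a \emph{rational family} we mean a morphism $f\colon U\to X$, where $U$ is a nonempty open subset of an affine space. Let
\[
W_f\subset\fg^{(p)}\otimes k(U)
\]
be the image of $\theta\circ df$ at the generic point. Let $\overline W_f$ be its image modulo $(\fg^t)^{(p)}$. The theorem will be deduced from the next result.

\begin{prop}\label{prop:move}
Let $f$ be a rational family such that $W_f$ does not contain $(\fg^t)^{(p)}$. Then there is a rational family $f'$ with
\[
\dim W_{f'}>\dim W_f\quad\text{and}\quad\dim\overline W_{f'}\ge\dim\overline W_f.
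\]
\end{prop}

\begin{proof}
Put $K=k(U)$ and $d=\dim\fg$, and let $x\in X(K)$ be the point given by $f$. Let $L=K(\xi_1,\dots,\xi_d)$ be the function field of the vector space $\fg_x$, and $\xi\in\fg_x\otimes L$ its generic element. Choose a power $q\ge n$ of $p$, and put $y=\xi^q$. We claim that
\begin{equation}\label{eq:new}
\sigma_x(y)\notin W_f\otimes_KL.
\end{equation}
Otherwise, specializing $\xi$ gives $\sigma_x(z^q)\in W_f\otimes\overline K$ for all $z\in\fg_x\otimes\overline K$. Taking $z$ toral, we find that $W_f$ contains every toral element of $\fg^{(p)}$. This contradicts the assumption.

The matrix $y$ is diagonalizable over $\overline L$, so $L[y]$ is an \'etale $L$-algebra. Its unit group is an $L$-torus $D\subset H_L$. The subgroup scheme $M=D\cap(G_x)_L$ has height at most one, and $y\in\Lie M$. Consider the orbit map
\[
o\colon D/M\longrightarrow X_L,\qquad\delta\longmapsto\delta x.
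\]
We have $\pi(\delta x)=\delta^{(p)}\pi(x)$. By Lemma \ref{lem:tangent} for $M\subset D$, the image of $\theta\circ do$ at the identity contains $\sigma_x(y)$.

Choose a surjection from a permutation Galois lattice onto the cocharacter lattice of the torus $D/M$. It defines a homomorphism $Q\to D/M$ from a quasi-trivial torus. This homomorphism is smooth and surjective, since it is the quotient by a subtorus. Moreover, $Q$ is an open subset of some $\A^c_L$.

The composite $Q\to X$ therefore spreads out to a rational family $f'\colon U'\to X$, where $U'\subset U\times\A^d\times\A^c$ has generic fibre $Q$ over $U\times\A^d$. The identity of $Q$ defines a rational section of $U'\to U\times\A^d$, along which $f'$ agrees with $f$.

At the generic point of this section, the image of $\theta\circ df'$ contains $W_f\otimes L$, from the directions along the section. It also contains $\sigma_x(y)$, from the directions along $Q$. The proposition follows from (\ref{eq:new}) and the lower semicontinuity of rank.
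\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unirat}]
Compose a separable unirational parametrization of $H/C$ with $H/C\to X$. The form $\theta$ pulls back to the corresponding form for $C$. So the resulting family has $W_f=(\Lie C)^{(p)}\otimes k(U)$, and hence $\dim\overline W_f=\dim\fg/\fg^t$.

Among all rational families with this last property, choose one with $\dim W_f$ maximal. By Proposition \ref{prop:move}, $W_f$ contains $(\fg^t)^{(p)}$. Hence $W_f=\fg^{(p)}\otimes k(U)$. By (\ref{eq:MC}), after shrinking $U$, the map
\begin{equation}\label{eq:param}
H\times U\longrightarrow X,\qquad(h,u)\longmapsto h^{-1}f(u)
\end{equation}
is smooth. Its source is rational, so $X$ is separably unirational.

If $G$ has no quotient $\alpha_p$, then $\fg=\fg^t$ by Lemma \ref{lem:toral}(2), and we can take $C=1$.
\end{proof}

\begin{cor}\label{cor:simple}
For every finite connected simple $k$-group scheme $G$, the classifying space $BG$ is separably unirational.
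\end{cor}

\begin{proof}
The subgroup scheme $G_{(1)}$ is normal and nontrivial, so $G$ has height one. If $G$ has a quotient $\alpha_p$, then $G=\alpha_p$. In this case the action by translation on an affine line shows that $BG$ is stably rational.
\end{proof}

\begin{cor}\label{cor:galois}
Let $G$ have height one, with $d=\dim\fg$, and suppose that $BG$ is separably unirational. Then $k(x_1,\dots,x_d)/k(x_1^p,\dots,x_d^p)$ carries the structure of a $G$-torsor.
\end{cor}

\begin{proof}
Take a rational family with $\dim W_f=d$. Restricting it to a suitable affine subspace and shrinking, we may assume that $\dim U=d$ and that (\ref{eq:param}) is smooth. The fibre of (\ref{eq:param}) over $e$ is the $G$-torsor $P=U\times_XH$. Thus $P$ is smooth, and it is homeomorphic to $U$.

Since $G$ has height one, we have $k(P)^p\subset k(U)$. Both subfields have index $p^d$ in $k(P)$, so $k(P)=k(U)^{1/p}$.
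\end{proof}

The theorem also applies to many group schemes with large unipotent quotients.

\begin{cor}\label{cor:graded}
Let $G$ have height one. Suppose that $\G_m$ acts on $G$ and that no weight of $\fg$ is divisible by $p$. Then $BG$ is separably unirational.
\end{cor}

\begin{proof}
Put $G'=G\rtimes\mu_p$, and let $h$ be a toral generator of $\Lie\mu_p$. The ideal $(\Lie G')^t$ contains $h$ and $[h,\fg]=\fg$. So $BG'$ is separably unirational by Theorem \ref{thm:unirat}. Both $G$ and $G'$ are normal in $G\rtimes\G_m$ with quotient $\G_m$, and Proposition \ref{prop:special} concludes the proof.
\end{proof}

\section{Unramified tensors}\label{sec:tensors}

\subsection{Definition and invariance}

In this subsection, we collect the formal properties of unramified tensors.

\begin{definition}(cf.\ \cite[Definition 2.1]{EV})
Let $K/k$ be finitely generated and $j\ge1$. A tensor $\tau\in(\Omega^1_K)^{\otimes j}$ is \emph{unramified} if it lies in $(\Omega^1_R)^{\otimes j}$ for every divisorial valuation ring $R$ of $K/k$. An unramified tensor on a variety means one on its function field.
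\end{definition}

We regard differential forms as tensors by antisymmetrization, which is injective in every characteristic. An unramified tensor on a smooth variety is regular. Unramified tensors pull back to unramified tensors under extensions of finitely generated fields, because a divisorial valuation restricts to a valuation which is trivial or divisorial.

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item Every unramified tensor on $K(t)$ comes from an unramified tensor on $K$.
\item Let $\tau$ be an unramified tensor on $X=H/G$. Let $Y$ and $Z$ be smooth varieties with $Z$ rational. For every morphism $\Phi\colon Z\times Y\to X$, the tensor $\Phi^*\tau$ is pulled back from $Y$.
\item The pull-backs of $\tau$ under the action and the projection $H\times X\to X$ coincide.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The tensor is a section of a tensor power of
\[
\Omega^1_{\mathbb P^1_K/k}=(\Omega^1_K\otimes\sO)\oplus\sO(-2).
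\]
So it comes from $K$. It is unramified there, as one sees from the Gauss extensions of the divisorial valuations of $K$.

(2) The morphism $H\times Z\times Y\to X$ given by $(h,z,y)\mapsto h\Phi(z,y)$ is dominant. The pull-back of $\tau$ is therefore unramified, and it comes from $Y$ by (1). Now restrict to $h=1$.

(3) Apply (2) with $Z=H$ and $Y=X$.
\end{proof}

\subsection{Characters and diagonalizable subgroups}

In this subsection, we prove a lemma which lifts toral elements from a quotient.

\begin{lem}\label{lem:lift}
Let $R$ be a finite connected $k$-group scheme and $\chi\colon R\to\G_m$ a nontrivial character. Then $\chi$ is nontrivial on some diagonalizable subgroup scheme.
\end{lem}

\begin{proof}
We use induction on $|R|$, so we may assume that $\chi$ is trivial on all proper subgroup schemes. Put $\fr=\Lie R$. If $d\chi\ne0$, then $d\chi$ is nonzero on $\fr^t$, because the $p$-map of $\fr/\fr^t$ is nilpotent. In that case $\chi$ is nontrivial on a copy of $\mu_p$.

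Suppose that $d\chi=0$. Then $\chi$ factors through the Frobenius image $F(R)=R/R_{(1)}\subset R^{(p)}$. By induction it is nontrivial on a diagonalizable subgroup scheme of $F(R)$, whose preimage must be $R$. So $F(R)$ is diagonalizable. Choose a nonzero toral element of $\Lie F(R)$, and write it as $h^{(p)}$ with $h\in\fr$ toral.

Since $F(R)$ centralizes $h^{(p)}$, the orbit of $h$ under $R$ lies in the finite local scheme
\[
Z=\{x\in\fr\mid x^{[p]}=x,\ x^{(p)}=h^{(p)}\}.
\]
The tangent space of $Z$ is $\{y\mid(\ad h)^{p-1}y=y\}=[h,\fr]$. Let $c$ be its dimension. The maximal ideal of $Z$ is generated by $c$ elements whose $p$-th powers vanish, so $Z$ has length at most $p^c$.

The stabilizer of $h$ in $R_{(1)}$ has Lie algebra $\Ker(\ad h)$. Hence the orbit of $h$ under $R_{(1)}$ already has length $p^c$. It follows that $R=R_{(1)}C$, where $C$ is the stabilizer of $h$ in $R$. Then $\chi$ is nontrivial on $C$, so $C=R$.

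Thus $h$ defines a central $\mu_p\subset\Ker\chi$. Applying the induction hypothesis as before, we see that $R/\mu_p$ is diagonalizable. So $R$ is connected and linearly reductive, hence diagonalizable by Nagata's theorem \cite[IV, \S3, 3.6]{DG}.
\end{proof}

\subsection{Descent to the unipotent quotient}

Let $G$ be a finite connected $k$-group scheme, with the series $N_0\subset\dots\subset N_r$ of Definition \ref{def:series}. Embed each $G/N_i$ in a general linear group $H_i$. Using the diagonal embeddings, put
\[
X_i=(H_i\times\dots\times H_r)/(G/N_i).
\]
Write $H=H_0\times\dots\times H_r$, $\fh=\Lie H$ and $X=X_0$. Then $X$ is a model of $BG$, and $X_r$ is a model of $BG^u$. The projection $X_i\to X_{i+1}$ is $H$-equivariant with fibre $H_i/(N_{i+1}/N_i)$ over $e$, so it is smooth.

\begin{thm}\label{thm:descent}
Every unramified tensor $\tau$ on $X$ is the pull-back of a regular tensor on $X_r$. If $G^u=1$, then $\tau=0$.
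\end{thm}

\begin{proof}
Let $\cK\subset T_eX$ be the space of vectors $v$ such that $\tau_e$ vanishes whenever any one of its arguments is $v$. By Lemma \ref{lem:inv}(3), $\tau$ is $H$-invariant, $\tau_e$ is $G$-invariant, and $\cK$ contains the image $\fh e$ of $\fh$. We claim that
\begin{equation}\label{eq:claim}
\Ker(T_eX\to T_eX_i)\subset\cK\qquad(0\le i\le r).
\end{equation}

Granting the claim, $\tau_e$ descends to a $G^u$-invariant tensor on $T_eX_r$. This extends to an invariant tensor on $X_r$, whose pull-back is $\tau$. If $G^u=1$, then $\fh$ surjects onto $T_eX_r$, so $\cK=T_eX$ and $\tau=0$.

The claim is trivial for $i=0$. Assume it for some $i<r$, and put $A=N_{i+1}/N_i$. Let $\overline\cK$ be the image of $\cK$ in $T_eX_i$. We have to show that $\overline\cK$ contains $T_e(H_i/A)$. By Lemma \ref{lem:tangent}, the quotient of $T_e(H_i/A)$ by the image of $\Lie H_i$ is $(\Lie A)^{(p)}$. Since $\Lie A$ is spanned by toral elements, it suffices to prove the following statement.

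\smallskip
\noindent$(\dagger)$ For each nonzero toral $h\in\Lie A$, some vector of $\overline\cK\cap T_e(H_i/A)$ maps to $h^{(p)}$.
\smallskip

We first construct the vector. Let $\iota\colon\mu_p\to A$ correspond to $h$. Lemma \ref{lem:lift}, applied to the preimage of $\iota(\mu_p)$ in $G$, gives a diagonalizable subgroup scheme mapping onto $\iota(\mu_p)$. Let $q$ be its exponent. Since $\Z/q$ is self-injective, we obtain a homomorphism $\varphi\colon\mu_q\to G$ whose composite to $G/N_i$ is $z\mapsto\iota(z^{q/p})$.

Representations of $\mu_q$ are diagonalizable, so $\varphi$ extends to a cocharacter $\lambda=(\lambda_l)$ of $H$. We choose it with $\lambda_l=1$ for $l>i$, and with $\lambda_i(z)=\lambda'(z^{q/p})$ for a cocharacter $\lambda'$ of $H_i$ extending $\iota$.

Let $Y$ be the component of the fixed scheme $X^{\mu_q}$ through $e$. It is smooth, and $T_eY=(T_eX)^{\mu_q}$ \cite[Proposition A.8.10]{CGP}. The action of $\lambda$ induces a morphism
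\[
\Phi\colon\G_m\times Y\longrightarrow X,\qquad\Phi(z^q,y)=\lambda(z)y.
\]
Let $s=z^q$ be the coordinate on the first factor, and put $v=d\Phi_{(1,e)}(\partial/\partial s)$. The curve $\Phi(s,e)$ maps into $H_i/A\subset X_i$. Its further image in $H_i^{(p)}$ is $\lambda'^{(p)}(s)$, whose derivative at $s=1$ is $h^{(p)}$. So $(\dagger)$ will follow once we show that $v\in\cK$.

By Lemma \ref{lem:inv}(2), $\tau_e$ vanishes when one argument is $v$ and all the others lie in $T_eY$. It is therefore enough to prove that
\begin{equation}\label{eq:span}
T_eY+\cK=T_eX.
\end{equation}
The image $\mathscr F$ of $\fh\otimes\sO_{X_i}\to T_{X_i}$ is a subbundle, by homogeneity. The vector field defined by $h$ is a section of $\mathscr F$ vanishing at $e$. In a local basis $\xi_l$ of $\mathscr F$, it has the form $\sum f_l\xi_l$ with $f_l(e)=0$. Its linearization at $e$ therefore has image in $\fh e$.

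Thus $h$, and hence $\iota(\mu_p)$, acts trivially on $T_eX_i/\fh e$. Taking $\mu_q$-invariants is exact, so $T_eY$ surjects onto $T_eX_i/\fh e$. The kernel of $T_eX\to T_eX_i/\fh e$ lies in $\cK$ by the induction hypothesis. This proves (\ref{eq:span}) and the theorem.
\end{proof}

\section{Central extensions of $\alpha_p^n$}\label{sec:central}

\subsection{Alternating forms and Brauer classes}

In this section, $p$ is odd. We begin by describing the extensions and their obstruction classes.

A central extension of $\alpha_p^n$ by $\mu_p$ has height one, because its Frobenius morphism factors through a homomorphism $\alpha_p^n\to\mu_p$. Its Lie algebra is nilpotent of class at most two, so the $p$-map is additive. The kernel of the $p$-map is a complement to $\Lie\mu_p$. Hence the extension is determined by its commutator, which is an arbitrary alternating form $s=(s_{ij})$ on $k^n$. We denote the extension by $E_s$, and its push-out along $\mu_p\subset\G_m$ by $\widehat E_s$. The sum of forms corresponds to the Baer sum.

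A central extension $G$ of $\alpha_p^n$ by $\mu_p^m$ is thus given by $m$ alternating forms $s_1,\dots,s_m$. Let $\widehat G$ be its push-out along $\mu_p^m\subset(\G_m)^m$. This is the fibre product of the $\widehat E_{s_j}$ over $\alpha_p^n$.

\begin{definition}\label{def:rigid}
For $v\in k^n$, let $v^\perp$ be the orthogonal of $v$ with respect to all the $s_j$. Let $b$ be the least codimension of $v^\perp$ for $v\ne0$. Let $c$ be the largest dimension of a subspace on which all the $s_j$ vanish. We call $G$ \emph{rigid} if the $s_j$ are linearly independent over $\F_p$ and
\begin{equation}\label{eq:rigid}
(p-1)(b-c)>n+p.
\end{equation}
\end{definition}

The numbers $b$ and $c$ do not change under Frobenius twist, nor under extension to a larger algebraically closed field.

For a field $K\supset k$, let $\beta\colon\Omega^1_K\to\Br(K)$ be the additive map sending $x\,dy$ to the class of the cyclic algebra $[xy,y)$. By a theorem of Kato \cite[Theorem 9.2.4]{GS},
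\begin{equation}\label{eq:kato}
\Ker\beta=\{\zeta-\mathrm C\zeta\mid\zeta\in\Omega^1_K,\ d\zeta=0\},
\end{equation}
where $\mathrm C$ is the Cartier operator. For $a=(a_i)\in(K/K^p)^n=H^1_{\rm fppf}(K,\alpha_p^n)$, put
\[
\beta_s(a)=\beta\Bigl(\sum_{i<j}s_{ij}^p\,a_i\,da_j\Bigr).
\]
This does not depend on the representatives $a_i$, since $\beta$ kills exact forms.

\begin{lem}(cf.\ \cite[Theorem 4.2]{EV})\label{lem:obstruction}
The obstruction to lifting $a$ to an $\widehat E_s$-torsor is $\pm\beta_s(a)$.
\end{lem}

\begin{proof}
The algebra $M_p(k)$ is generated by $x,y$ with $[y,x]=1$ and $x^p=y^p=0$. The group scheme $\alpha_p^2$ acts by translating these generators. The preimage of $\alpha_p^2\subset\mathrm{PGL}_p$ in $\mathrm{SL}_p$ is $E_s$ with $s_{12}=\pm1$. The twist of the algebra by $(a_1,a_2)$ has relations $[y,x]=1$, $x^p=\pm a_1$, $y^p=\pm a_2$, and its class is $\pm\beta(a_1da_2)$ by \emph{loc.\ cit.}

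Multiplication by $\gamma\in k$ on $\alpha_p$ sends the torsor $a_1$ to $\gamma^pa_1$. The general case now follows by taking pull-backs and Baer sums.
\end{proof}

The next lemma is standard for smooth groups. We include a proof for finite group schemes.

\begin{lem}\label{lem:generic}
Let $G'\subset\GL_N$ be a finite $k$-group scheme and $\widetilde G$ a central extension of $G'$ by $\G_m$. If the generic fibre of $\GL_N\to\GL_N/G'$ lifts to a $\widetilde G$-torsor, then the extension splits.
\end{lem}

\begin{proof}
Let $V$ be the space of $(N+1)\times N$ matrices, and $U$ the open subset of matrices of rank $N$. Its complement has codimension two, and $U\to U/G'$ is a torsor over a smooth variety. Over a dense open subset, this torsor is a pull-back of $\GL_N\to\GL_N/G'$ by a dominant map. So its obstruction class in $H^2(U/G',\G_m)$ vanishes generically, and hence vanishes \cite[IV, 2.6]{Mil}.

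We obtain a $\widetilde G$-equivariant line bundle on $U$ on which $\G_m$ acts with weight one. Its direct image on $V$ is a line bundle, and is equivariant by flat base change. The fibre at the origin gives a character of $\widetilde G$ which splits the extension.
\end{proof}

\subsection{An estimate for poles}\label{sec:poles}

In this subsection, we construct unramified tensors from which the individual forms $da_i$ can be read off.

\begin{prop}\label{prop:poles}
Let $G$ be rigid and $K/k$ finitely generated. Suppose that $a_1,\dots,a_n\in K$ satisfy
\[
\omega=da_1\wedge\dots\wedge da_n\ne0,\qquad\beta_{s_j}(a)=0\quad(1\le j\le m).
\]
Then $\omega$ and all the tensors $\omega\otimes\omega\otimes da_i$ are unramified.
\end{prop}

\begin{proof}
Let $R$ be a divisorial valuation ring of $K$, with valuation $v$. Choose a uniformizer $t=y_1$ and units $y_2,\dots,y_N$ lifting a $p$-basis of the residue field. The $dy_i$ form a basis of $\Omega^1_R$. Every $f\in K$ has a unique expression $f=\sum f_\nu^py^\nu$ with $\nu\in\{0,\dots,p-1\}^N$, and $v(f)$ is the least valuation of its terms.

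Let $\Omega^1_{\log}$ be the $R$-span of the $dy_i/y_i$. For a differential form, let $\pole$ denote the largest value of $-v$ on its coefficients in the corresponding logarithmic basis. The operator $d$ does not increase $\pole$. If $f_0=0$, then $\pole(df)=-v(f)$. If $\zeta=\sum_i f_i\,dy_i/y_i$ is closed, then $\mathrm C\zeta=\sum_i(f_i)_0\,dy_i/y_i$, so
\begin{equation}\label{eq:cartier}
\pole(\mathrm C\zeta)\le\pole(\zeta)/p.
\end{equation}

After subtracting $p$-th powers, we may assume that $\pole(da_i)=-v(a_i)$ for all $i$. Let $w$ be the largest of these integers. If $w\le0$, then all $a_i$ lie in $R$ and there is nothing to prove. Suppose that $w>0$.

Let $s$ be one of the given forms, and put $\alpha=\sum_{i<j}s_{ij}^pa_ida_j$. Then $\pole(\alpha)\le2w$. By (\ref{eq:kato}), we have $\alpha=\zeta-\mathrm C\zeta$ with $\zeta$ closed. If $\pole(\zeta)>0$, then (\ref{eq:cartier}) gives $\pole(\zeta)=\pole(\alpha)$. So $\pole(\zeta)\le2w$ in any case. As $d\alpha=-d\mathrm C\zeta$, we get (cf.\ \cite[Lemma 3.1]{EV})
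\begin{equation}\label{eq:small}
\pole(d\alpha)\le2w/p.
\end{equation}

By the theory of elementary divisors, we can write
\[
(da_1,\dots,da_n)=\sum_{i=1}^nt^{-w_i}\,e_i\otimes\epsilon_i,\qquad w=w_1\ge\dots\ge w_n,
\]
where the $e_i$ form a basis of $R^n$ and the $\epsilon_i$ are part of a basis of $\Omega^1_{\log}$. Then
\[
d\alpha=\sum_{i<j}t^{-w_i-w_j}s^{(p)}(e_i,e_j)\,\epsilon_i\wedge\epsilon_j.
\]
By (\ref{eq:small}), whenever $w_i+w_j>2w/p$, the reductions of $e_i$ and $e_j$ are orthogonal for all the forms $s_l^{(p)}$.

This has two consequences. At most $c$ indices satisfy $w_i>w/p$. Also, considering the orthogonal of the reduction of $e_1$, at least $b$ indices satisfy $w_i\le-w+2w/p$. Therefore
\[
\pole(\omega)=\sum_iw_i\le\frac wp\bigl(n+(p-1)c-(p-1)b\bigr)<-w,
\]
by (\ref{eq:rigid}). It follows that $\omega\in t^{w+1}\bigwedge^n\Omega^1_{\log}\subset t^w\Omega^n_R$. On the other hand, $da_i\in t^{-w-1}\Omega^1_R$. Since $2w\ge w+1$, the tensor $\omega\otimes\omega\otimes da_i$ is regular on $R$.
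\end{proof}

\subsection{Recovering the group scheme}

We now prove Theorem \ref{int:C} in a more precise form.

\begin{thm}\label{thm:recover}
Let $G$ be a rigid central extension of $\alpha_p^n$ by $\mu_p^m$. For a finite $k$-group scheme $G'$, the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item There is a separable dominant rational map $BG'\times\A^l\dashrightarrow BG$ for some $l$.
\item There is a homomorphism $G'\to\widehat G$ whose composite to $\alpha_p^n$ is faithfully flat.
\end{enumerate}
If these hold, then $|G'|\ge|G|$, and equality implies $G'\simeq G$. If in addition $G'$ has no nontrivial character, then $G$ is a quotient of $G'$.
\end{thm}

\begin{proof}
Write $X=H/G$ and $X'=H'/G'$, with $H$ and $H'$ general linear groups.

Suppose (b), and choose $H$ to contain $\widehat G$. Let $N'$ be the kernel of $G'\to\alpha_p^n$. The variety $(H'\times H)/G'$ is an $H$-torsor over $X'$, so it is birational to $X'\times H$. It maps equivariantly onto $H/\widehat G$, with smooth fibre
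\[
(H'\times\widehat G)/G'\simeq(H'\times(\G_m)^m)/N'.
\]
Since $B\widehat G$ is stably birational to $BG$ by Proposition \ref{prop:special}, we obtain (a).

Suppose (a), so that $K=k(X')(t_1,\dots,t_l)$ is a separable extension of $k(X)$. Let $a=(a_i)$ represent the generic fibre of the $\alpha_p^n$-torsor $H/\mu_p^m\to X$. Its total space is reduced, so the $da_i$ are linearly independent over $k(X)$. They remain so over $K$. The torsor lifts to $G$, so $\beta_{s_j}(a)=0$ by Lemma \ref{lem:obstruction}.

By Proposition \ref{prop:poles}, the nonzero tensor $\tau=\omega\otimes\omega$ and the tensors $\tau\otimes da_i$ are unramified on $K$. By Lemma \ref{lem:inv}(1), they come from unramified tensors on $X'$. Contracting with a linear functional which takes the value $1$ on $\tau$, we see that $da_i$ comes from a rational $1$-form $\eta_i$ on $X'$.

Apply Lemma \ref{lem:inv}(3) to $\tau$ and to $\tau\otimes\eta_i$, and cancel $\tau$. We find that $\eta_i$ has the same pull-back under the action and the projection $H'\times X'\to X'$. In particular, $\eta_i$ is invariant under $H'(k)$, hence regular. It is closed and killed by $\mathrm C$, since this can be checked in $K$.

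On a smooth variety, $\alpha_p$-torsors are classified by the closed $1$-forms killed by $\mathrm C$, the torsor $x^p=f$ corresponding to $df$ \cite[III, 4.14]{Mil}. So the $\eta_i$ define an $\alpha_p^n$-torsor $P\to X'$ which pulls back to $a$ over $K$. Its two pull-backs to $H'\times X'$ are isomorphic. The isomorphism is unique and satisfies the cocycle condition, because $\alpha_p$ has no nonzero section over a reduced scheme. Thus $P$ is $H'$-equivariant.

The action of $G'$ on the fibre of $P$ over $e$ defines a homomorphism $\psi\colon G'\to\alpha_p^n$, and $P$ is induced from $H'\to X'$ by $\psi$. A proper subgroup scheme of $\alpha_p^n$ is killed by a nonzero linear form. As the $\eta_i$ are linearly independent, $\psi$ is faithfully flat.

The map $\Br(k(X'))\to\Br(K)$ is injective. Hence the generic fibre of $P$ lifts to each $\widehat E_{s_j}$. By Lemma \ref{lem:generic}, each extension $\psi^*\widehat E_{s_j}$ splits. So $\psi$ lifts to $\widehat G$, which proves (b).

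For the remaining assertions, let $I\subset\widehat G$ be the image of $G'$, and put $Z=I\cap(\G_m)^m$. Then $I/Z=\alpha_p^n$. We claim that $Z$ contains $\mu_p^m$. Otherwise some character $\chi\in\Z^m\setminus p\Z^m$ is trivial on $Z$. The push-out of $\widehat G$ by $\chi$ is $\widehat E_s$ with $s=\sum\chi_js_j\ne0$, and it is split by $I/Z$. This is impossible, as $\widehat E_s$ is not commutative.

Therefore $|G'|\ge|I|\ge p^{n+m}=|G|$. If equality holds, then $G'\simeq I$ and $Z=\mu_p^m$. The map from $I$ to the torus $\widehat G/G$ then factors through $\alpha_p^n$, so it is trivial and $I=G$. The same map is trivial if $G'$ has no nontrivial character, and again $I=G$.
\end{proof}

\begin{cor}\label{cor:moduli}
Suppose that $p\ge5$, $m\ge13$ and $n=2m$. There is a dense open subset $\mathcal U$ of the space of $m$-tuples of alternating forms on $k^n$ whose points define rigid extensions. Two points of $\mathcal U$ have stably birational classifying spaces if and only if they lie in the same orbit of $\GL_n(k)\times\GL_m(\F_p)$.
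\end{cor}

\begin{proof}
Fix $v\ne0$. The tuple $(s_j)$ defines a linear map $k^n/kv\to k^m$, and every such map occurs. The condition that this map has rank at most $m-2$ has codimension $2(m+1)$. This exceeds $\dim\mathbb P^{n-1}=2m-1$, so a general tuple has $b\ge m-1$.

The vanishing of all $s_j$ on a fixed subspace of dimension $5$ has codimension $10m$. The Grassmannian of such subspaces has dimension $10m-25$, so a general tuple has $c\le4$. Hence
\[
(p-1)(b-c)\ge(p-1)(m-5)>2m+p.
\]
Linear independence over $\F_p$ is also a nonempty open condition. This gives $\mathcal U$.

The subgroup scheme $\mu_p^m=G^t$ is preserved by isomorphisms. So two tuples define isomorphic group schemes exactly when they lie in one orbit. The last assertion now follows from Theorem \ref{thm:recover}.
\end{proof}

\begin{rem}
With $N=3m$, we have
\[
\dim\mathcal U-\dim\GL_n=2m^3-5m^2=\tfrac2{27}N^3-\tfrac59N^2.
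\]
In particular, if $k$ is uncountable, these classifying spaces fall into uncountably many stable birational classes. All but countably many of these classes differ from the class of $B\Gamma$ for every finite constant or connected reductive group $\Gamma$.
\end{rem}

\begin{rem}
\begin{enumerate}
\item Suppose that $k^n$ is the direct sum of two subspaces on each of which all the $s_j$ vanish. Giving them the weights $1$ and $-1$ defines an action of $\G_m$ on $G$. The proof of Corollary \ref{cor:graded}, with $C=\mu_p^m$ in Theorem \ref{thm:unirat}, shows that $BG$ is separably unirational. Thus a large number of relations does not by itself produce an obstruction.

\item The $28$ standard alternating forms on $k^8$ have $b=7$ and $c=1$, so they define a rigid extension for every odd $p$. If a finite connected group scheme $\Gamma$ has a quotient $\alpha_p$, we can pull this extension back to $\Gamma^8$. By Theorem \ref{thm:recover} and Proposition \ref{prop:poles}, the result has a nonzero unramified $8$-form on its classifying space. Together with Theorem \ref{thm:descent}, this gives an exact characterization for odd $p$: the group scheme $\Gamma$ has no quotient $\alpha_p$ if and only if no central extension of a power of $\Gamma$ by a power of $\mu_p$ has a nonzero unramified form of positive degree on its classifying space.
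\end{enumerate}
\end{rem}

\end{document}
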